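\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Hyp}{\operatorname{Hyp}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\bU}{\mathbf U}
\newcommand{\bN}{\mathbf N}
\newcommand{\bC}{\mathbf C}
\newcommand{\ov}{\overline}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}
\newtheorem{Claim}{Claim}
\newtheorem*{SFT}{The Signalizer Functor Theorem}
\newtheorem*{SAT}{The Signalizer Amalgam Theorem}
\newtheorem*{CT}{The Connectivity Theorem}
\numberwithin{equation}{section}

\begin{document}

\title{Signalizer functors without an ambient group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Signalizer Functor Theorem assembles a compatible family of subgroups of a group $G$, indexed by the nonidentity elements of an abelian group $A$, into a single finite group. We show that $G$ is superfluous when $A$ has rank at least $4$: every compatible family of abstract $K$-groups is the family of fixed point subgroups of a unique finite group. The corresponding statement fails for every $A$ of rank $3$. The main new ingredient is that the Quillen complex of a coprime extension is $2$-connected in rank at least $4$.
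\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The Signalizer Functor Theorem recovers a finite group from the fixed points of a coprime group of operators. Following work of Gorenstein and of Goldschmidt \cite{Go}, it was proved by Glauberman \cite{Gl} for solvable functors and by McBride \cite{McB1,McB2} for nonsolvable ones. Flavell \cite{Fl} gave a new proof, and the following formulation, in which $G$ may be infinite.

\begin{SFT}
Suppose a finite abelian group $A$ of rank at least $3$ acts on a group $G$. For $a\in A^\#$ let $\theta(a)\le C_G(a)$ be an $A$-invariant finite $K$-group of order coprime to $|A|$, and suppose $\theta(a)\cap C_G(b)\le\theta(b)$ for all $a,b\in A^\#$. Then $G$ has a finite $A$-invariant subgroup $K$ of order coprime to $|A|$ with $C_K(a)=\theta(a)$ for all $a\in A^\#$. Every composition factor of $K$ is a composition factor of some $\theta(a)$.
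\end{SFT}

The group $G$ guarantees in advance that the groups $\theta(a)$ can be multiplied together consistently. In this paper we remove that hypothesis when the rank is at least $4$, and show that it cannot be removed in rank $3$. We shall prove:

\begin{SAT}
Let $A$ be a finite abelian group of rank at least $4$ and let $\theta$ be an $A$-signalizer amalgam in which every $\theta(a)$ is a $K$-group. Then $\theta$ is complete. Its completion is the universal completion of the amalgam, and every composition factor of it is a composition factor of some $\theta(a)$.

On the other hand, for every finite abelian group $A$ of rank $3$ there is an $A$-signalizer amalgam of $p$-groups that embeds in no group.
\end{SAT}

Here an \emph{$A$-signalizer amalgam} is a set $\theta$ with an action of $A$ such that, writing $\theta(a)$ for the set of fixed points of $a$:
\begin{itemize}
\item $\theta$ is the union of the sets $\theta(a)$, $a\in A^\#$;
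\item each $\theta(a)$ is a finite group of order coprime to $|A|$, on which $A$ acts by automorphisms;
\item the multiplications of $\theta(a)$ and $\theta(b)$ agree on $\theta(a)\cap\theta(b)$.
\end{itemize}
Thus we are given only the groups $\theta(a)$ and consistent identifications of $C_{\theta(a)}(b)$ with $C_{\theta(b)}(a)$. We call $\theta$ \emph{complete} if it is isomorphic to $\bigcup_{a\in A^\#}C_K(a)$ for some finite group $K$ of order coprime to $|A|$ on which $A$ acts. Then $K$ is a \emph{completion}. A \emph{homomorphism} from $\theta$ to a group is a map that is a homomorphism on each $\theta(a)$, and the \emph{universal completion} is the target of the universal such map. The union of the members of a signalizer functor is a signalizer amalgam. So in rank at least $4$ the second theorem contains the first.

As usual, a $K$-group is a finite group in which every simple section is a known simple group. By the Classification this is no restriction. We do not obtain a proof that avoids it, and we use the Signalizer Functor Theorem for finite $G$.

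To construct a group we must show that certain amalgams do not collapse. The obstruction lies in a second homotopy group. For an elementary abelian $r$-group $A$ acting on a group $H$, let $\Gamma_A(H)$ be the complex whose simplices are the tuples of elements of $H$ that lie in a single coset $hC_H(a)$, $a\in A^\#$.

\begin{CT}
Let $A$ be an elementary abelian $r$-group acting on a $K$-group $H$ of order coprime to $r$.
\begin{enumerate}
\item[(a)] If $\rank A\ge3$ then $\Gamma_A(H)$ is simply connected.
\item[(b)] If $\rank A\ge4$ then $\Gamma_A(H)$ is $2$-connected.
\end{enumerate}
\end{CT}

The complex $\Gamma_A(H)$ is homotopy equivalent to the Quillen complex of $HA$ at $r$, both being the homotopy colimit of the sets $H/C_H(E)$, $1\ne E\le A$. Quillen \cite[Theorem~11.2]{Q} showed that it is $(\rank A-2)$-connected if $H$ is solvable. We do not settle whether this holds for all $H$ in rank $5$ and above. Part (a) is a conjecture of Aschbacher, proved in many cases in \cite{Asc,Seg} and assumed in \cite{MP}. It follows from Flavell's formulation above by taking $G$ to be the universal completion, but we give a direct proof. Part (b) appears to be new.

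Several ideas are borrowed. The reduction to chief factors in \S\ref{conn} is a form of Quillen's fibre argument \cite{Q}. The splitting of a completion as a central product in \S\ref{as} is in the spirit of \cite{Fl2}. Lemma~\ref{radical} adapts the balanced functors of Gorenstein and Walter \cite{GW}, and Lemma~\ref{sylow} is the standard Transitivity Theorem, see \cite[Chapter~11]{KS}.

The Connectivity Theorem is proved in \S\S\ref{prel}--\ref{conn}. Completeness is proved in \S\S\ref{sub}--\ref{ns}, and the examples of rank $3$ are in \S\ref{three}.

\section{Preliminaries}\label{prel}

Groups are finite unless they are constructed as universal completions. The letter $r$ denotes a prime. If $E$ is an operator or a group of operators on $H$, we write $H(E)$ for $C_H(E)$. The set of hyperplanes of an elementary abelian group $A$ is $\Hyp(A)$.

\begin{Lemma}[Coprime Action]\label{ca}
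Let the elementary abelian $r$-group $A$ act on the $r'$-group $H$.
\begin{enumerate}
\item[(a)] If $M\unlhd H$ is $A$-invariant then $H(A)$ maps onto $(H/M)(A)$.
\item[(b)] Suppose $A$ is noncyclic. Then $H$ is generated by the $H(a)$, $a\in A^\#$, and also by the $H(B)$, $B\in\Hyp(A)$. For $t\in A$, the group $[H,t]$ is generated by the $[H(a),t]$, $a\in A^\#$.
\item[(c)] Every $A$-invariant $p$-subgroup lies in an $A$-invariant Sylow $p$-subgroup, and the latter are conjugate under $H(A)$.
\item[(d)] If $A$ is noncyclic and $H$ is abelian then $H$ is the colimit of the abelian groups $H(E)$, $1\ne E\le A$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (a)--(c) see \cite[Theorem~2.4]{Fl} or \cite[Chapter~8]{KS}. In (d), $H$ is the direct sum of $H(A)$ and the groups $[H(B),A]$, $B\in\Hyp(A)$, and the assertion is clear for each summand.
\end{proof}

We will often use (b) without comment.

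\begin{Theorem}[{\cite[7.1.1, 7.1.2]{GLS}}]\label{known}
Let $S$ be a nonabelian simple $K$-group of order coprime to $r$. Then $\operatorname{Out}(S)$ is solvable and $\Aut(S)$ has cyclic Sylow $r$-subgroups. If these are nontrivial then $S$ is of Lie type and they are conjugate to groups of field automorphisms.
\end{Theorem}

Let $\Delta(H)$ be the simplicial set of all tuples of elements of $H$. It is contractible, $H$ acts freely on it by left multiplication, and $\ov\Delta(H)=\Delta(H)/H$ is a classifying space for $H$. The \emph{coset complex} of a family $\mathcal F$ of subgroups consists of the tuples that lie in a left coset of a member of $\mathcal F$. Its quotient by $H$ has as fundamental group the universal completion $G$ of the members of $\mathcal F$, amalgamated along their intersections. So the coset complex is connected if and only if $\mathcal F$ generates $H$, and then its fundamental group is the kernel of $G\to H$; see \cite{AH}. We say that $H$ is \emph{presented by} $\mathcal F$ if $G\to H$ is an isomorphism.

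\begin{Lemma}\label{central}
Let $\pi:G\to J=J_1\times\dots\times J_r$ be an epimorphism. Suppose $G$ is perfect and generated by pairwise commuting subgroups $G_i$ with $\pi(G_i)=J_i$. Suppose that $G$ has a subgroup $D$ such that, for each $i$, $G=D\prod_{j\ne i}G_j$ and the map $D\to J_i$ is injective. Then $\ker\pi$ is a quotient of $H_2(J;\mathbb Z)$. In this quotient the image of $H_2(J_0;\mathbb Z)$ vanishes whenever $J_0\le J$ lifts to $G$.
\end{Lemma}

\begin{proof}
The group $G/\prod_{j\ne i}G_j$ is an image of $D$, so it maps injectively to $J_i$. Hence $\ker\pi\le\prod_{j\ne i}G_j$, which centralizes $G_i$. Thus $G$ is a perfect central extension of $J$, and $\ker\pi$ is the cokernel of $H_2(G;\mathbb Z)\to H_2(J;\mathbb Z)$.
\end{proof}

\section{$A$-simple groups}\label{as}

In this section homology has integer coefficients and we assume:

\begin{Hypothesis}\label{hypY}
$Y$ is a $K$-group of order coprime to $r$ and $\alpha$ is an automorphism of $Y$ of order $r$. Either $Y$ is a nonabelian simple group, or $Y=S^r$ with $S$ nonabelian simple and $\alpha$ permuting the factors cyclically. We set $C=Y(\alpha)$.
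\end{Hypothesis}

If $F$ is an elementary abelian $r$-group then $\gen\alpha\times F$ acts on $Y^F$, with $F$ permuting the coordinates regularly and $\alpha$ acting in each coordinate. Every faithful coprime action of a noncyclic elementary abelian $r$-group $A$ on a $K$-group $H$ that is minimal normal in $HA$ has this form. Indeed $H$ is then nonabelian, and the normalizer in $A$ of a simple factor acts faithfully on that factor. So it has order at most $r$, and we choose $\alpha\in A^\#$ so that $\gen\alpha$ contains it.

\begin{Lemma}\label{UN}
$C$ is not nilpotent, and $Y$ has proper $\alpha$-invariant subgroups $U$ and $N$ such that:
\begin{enumerate}
\item[(a)] $Y=\gen{U,C}$, and $C\cap[U,\alpha]$ normally generates $C$;
\item[(b)] $C=\gen{C\cap U,C\cap N}$;
\item[(c)] $U=\gen{U\cap C,U\cap N}$, and $U\cap N$ normally generates $U$;
\item[(d)] $H_2(Y)$ is generated by $[H_2(Y),\alpha]$ and the images of $H_2(C)$ and $H_2(U)$.
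\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose first that $Y=S^r$, so that $C$ is the diagonal. Choose distinct maximal subgroups $M_1,M_2$ of $S$ with $X=M_1\cap M_2$ as large as possible. By Frobenius' Theorem $X\ne1$. If $X$ were subnormal in both $M_i$, then a maximal subgroup containing $N_S(X)$ would meet each $M_i$ in more than $X$, and so would equal both. So we may suppose that the smallest subnormal subgroup $U_1$ of $M_1$ containing $X$ is larger than $X$. Then $X=U_1\cap M_2$ normally generates $U_1$. Hence $U_1$ is nonabelian and $S=\gen{U_1,M_2}$. Put $U=U_1^r$ and $N=M_2^r$. Since $[U,\alpha]$ contains $(U_1')^r$, assertions (a)--(c) follow. For (d), the fixed points of $\alpha$ on $H_2(Y)=H_2(S)^r$ form the image of $H_2(C)$.

Now suppose that $Y$ is simple, hence of Lie type in some characteristic $\ell$. We use the structure theory in \cite[Chapter~2]{GLS}. There are a simply connected algebraic group $\mathcal G$ and a Steinberg endomorphism $\sigma$ such that $Y=\mathcal G_{\sigma^r}/Z$, where $Z=Z(\mathcal G_{\sigma^r})$, and $\sigma$ induces a generator of $\gen\alpha$. By Coprime Action(a), $C$ is the image of $\mathcal G_\sigma$. This group is generated by its $\ell$-elements and is not an $\ell$-group, so $C$ is not nilpotent.

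Let $(U,N)$ be the standard $\alpha$-invariant $BN$-pair of $Y$, and write $U=XT$ with $X=O_\ell(U)$ and $T=U\cap N$. Then $(U\cap C,N\cap C)$ is a $BN$-pair of $C$ with the same Weyl group. This gives (b) and $Y=\gen{U,C}$.

The group $X$ is generated by $\alpha$-invariant root groups $X_a$. Each is a Sylow subgroup of a group of type $A_1$, ${}^2A_2$, ${}^2B_2$ or ${}^2G_2$ over a field with at least $8$ elements. The quotient $X_a/\Phi(X_a)$ is the additive group of a field, on which $T$ acts irreducibly and nontrivially and $\alpha$ acts as a field automorphism of order $r$. Hence $X_a=[X_a,T]$, and each of $X_a\cap C$ and $[X_a,\alpha]$ generates $X_a$ under conjugation by $T$. This proves (c) and shows that $X\le[U,\alpha]$. Since $X\cap C$ is a Sylow $\ell$-subgroup of $C$, (a) follows.

The $\ell$-part of $H_2(Y)$ comes from $U$, and the $\ell'$-part is $Z$ by \cite[6.1.4]{GLS}. The image of $H_2(C)$ in $Z$ is $Z\cap(\mathcal G_\sigma)'$. It contains $Z(\alpha)$, because $\mathcal G_\sigma/(\mathcal G_\sigma)'$ is an $\ell$-group. This proves (d).
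\end{proof}

Let $F_0$ be elementary abelian of order $r^2$ and set
\begin{equation}\label{notation}
B=\gen\alpha\times F_0,\quad L=Y^{F_0},\quad \bU=U^{F_0},\quad \bN=N^{F_0},\quad \bC=C^{F_0}=L(\alpha).
\end{equation}
Twisting the coordinates by powers of $\alpha$ replaces $F_0$ by any other complement to $\gen\alpha$ and preserves $\bU$, $\bN$ and $\bC$.

\begin{Lemma}\label{pres}
\begin{enumerate}
\item[(a)] If $e\in B\setminus\gen\alpha$ then $L(e)$ is presented by $\bU(e)$, $\bN(e)$ and the groups $L(D)$ with $e\in D\in\Hyp(B)$.
\item[(b)] $L$ is presented by $\bU$ and the groups $L(e)$ with $e\in B\setminus\gen\alpha$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In each case let $G$ be the universal completion, and regard the given groups as subgroups of $G$.

(a). We may suppose $e\in F_0$. Then $L(e)=Y^r$, $\bU(e)=U^r$ and $\bN(e)=N^r$, with coordinates indexed by $x\in\mathbb Z/r$. The groups $L(D)$ are $C^r$ and the twisted diagonals
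\[
Y_j=\{(y^{\alpha^{jx}})_x\mid y\in Y\},\qquad j\in\mathbb Z/r.
\]
These generate $G$, by Coprime Action(b). For the same reason $\gen{Y_j\mid j}$ contains $[U,\alpha]^r$, so $G$ is perfect by Lemma~\ref{UN}(a).

Let $U_x,N_x,C_x$ be the coordinate subgroups and set $G_x=\gen{U_x,C_x}$. Let $x\ne y$. Then $(C\cap U)_x$ centralizes $U_y$ and $C_y$. Also $(C\cap N)_x$ centralizes $\gen{N_y,C_y}$, which contains $U_y$ by Lemma~\ref{UN}(c). By Lemma~\ref{UN}(b), $C_x$ centralizes $G_y$. By symmetry $U_x$ centralizes $C_y$, and it centralizes $U_y$. So $[G_x,G_y]=1$.

The $G_x$ generate $G$, since $Y_j$ is generated by its intersections with $U^r$ and $C^r$. Lemma~\ref{central} now applies with $D=Y_0$. The images of the $H_2(Y_j)$ in $H_2(Y)^r$ generate a subgroup containing $[H_2(Y),\alpha]^r$, by Coprime Action(b). Since $U^r$ and $C^r$ also lift to $G$, Lemma~\ref{UN}(d) shows that $G=L(e)$.

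(b). Fix $d\in F_0^\#$ and let $\lambda$ range over the $r$ cosets of $\gen d$ in $F_0$. For each $j$ we have $L(d\alpha^j)=\prod_\lambda Y_{\lambda j}$, where $Y_{\lambda j}\cong Y$ is supported on $\lambda$. Moreover $Y_{\lambda j}=\gen{C_\lambda,U_{\lambda j}}$, where $U_{\lambda j}=Y_{\lambda j}\cap\bU$ and where $C_\lambda=Y_{\lambda j}(\alpha)$ does not depend on $j$.

Let $\lambda\ne\mu$. In $G$, the group $C_\lambda$ centralizes $Y_{\mu k}$ inside $L(d\alpha^k)$, the group $C_\mu$ centralizes $Y_{\lambda j}$ inside $L(d\alpha^j)$, and $U_{\lambda j}$ centralizes $U_{\mu k}$ inside $\bU$. Thus the perfect groups $G_\lambda=\gen{Y_{\lambda j}\mid j}$ commute pairwise.

Let $e\in B\setminus\gen{\alpha,d}$. Then $L(e)=[L(e),\alpha]$ is generated by the groups $L(\gen{e,d\alpha^j})$, and each of these is a diagonal subgroup of $\prod_\lambda Y_{\lambda j}$. Also $\bU$ is generated by the $\bU(f)$, $f\in F_0^\#$. So the $G_\lambda$ generate $G$, and Lemma~\ref{central} applies with $D=L(e)$. Finally $H_2(L)=H_2(Y)^{F_0}$ is generated by the images of the $H_2(L(f))$, $f\in F_0^\#$. Hence $G=L$.
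\end{proof}

\section{The Connectivity Theorem}\label{conn}

In this section $A$ is an elementary abelian $r$-group, and the groups on which it acts are $K$-groups of order coprime to $r$.

\begin{proof}[Proof of the Connectivity Theorem (a)]
We must show that $H$ is presented by the groups $H(a)$. Let $G$ be their universal completion. If the result holds for a subgroup of $A$ of rank $3$ then $G\to H$ has a section, and this section is onto by Coprime Action(b). So we may suppose that $\rank A=3$. We use induction on $|H|$.

Suppose $M$ is an $A$-invariant normal subgroup with $1<M<H$. By induction $M$ lifts to $G$. If $B\in\Hyp(A)$ then the lift is generated by the $M(b)$, $b\in B^\#$, so it is normalized by $H(B)$. Hence it is normal in $G$, and induction applied to $H/M$ gives $G=H$.

If $A$ is not faithful then $H=H(a)$ for some $a\in A^\#$ and there is nothing to prove. In the remaining case $H=L$ and $A=B$ as in \eqref{notation}. By induction $\bU$ lifts to $G$, and Lemma~\ref{pres}(b) applies.
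\end{proof}

Define the \emph{type} of a simplex of $\Delta(H)$ to be the largest subgroup $E\le A$ such that the simplex lies in a coset of $H(E)$. Then $\Gamma_A(H)$ consists of the simplices of nontrivial type. Homology now has coefficients in $\mathbb F_p$, where $p$ is an arbitrary prime. By (a) and Coprime Action(b), if $\rank A\le3$ then
\begin{equation}\label{vanish}
H_j(\Delta(H),\Gamma_A(H))=0\qquad\text{for } j<\rank A.
\end{equation}

\begin{Lemma}\label{onto}
If $B\in\Hyp(A)$ has rank at least $3$ then $H_2(\Gamma_B(H))\to H_2(\Gamma_A(H))$ is onto.
\end{Lemma}

\begin{proof}
A simplex of $\Gamma_A(H)$ outside $\Gamma_B(H)$ has type $\gen a$ with $a\notin B$. So the relative chain complex is a direct sum of chain complexes of pairs $(\Delta(H(a)),\Gamma_B(H(a)))$. These have $H_2=0$ by (a).
\end{proof}

By Lemma~\ref{onto} and the Hurewicz Theorem, it remains to prove \eqref{vanish} when $\rank A=4$, for every $p$. Let $K$ be a counterexample of least order, so that
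\[
Q=H_2(\Gamma_A(K))\ne0.
\]
Note that $A$ is faithful on $K$, since otherwise $\Gamma_A(K)=\Delta(K)$.

\begin{Claim}\label{c1}
$K$ is minimal normal in $KA$.
\end{Claim}

\begin{proof}
Suppose $M$ is an $A$-invariant normal subgroup with $1<M<K$, and set $\ov K=K/M$. Filter the chains of $(\Delta(K),\Gamma_A(K))$ by the type $E$ of the image of a simplex in $\Delta(\ov K)$. A simplex whose image has type $E$ lies in a coset of $MK(E)$, and its own type is contained in $E$.

Choose a set-theoretic section of $K(E)\to\ov K(E)$ and use it to identify $MK(E)$ with $M\times\ov K(E)$. For $e\in E$, the cosets of $(MK(E))(e)=M(e)K(E)$ become the sets $mM(e)\times\ov K(E)$. So the part of the filtration belonging to $E$ is a sum of copies of the chain complex of the product of pairs
\[
\bigl(\Delta(M),\Gamma_E(M)\bigr)\times\bigl(\Delta(\ov K(E)),\Gamma_{A/E}(\ov K(E))\bigr).
\]
By \eqref{vanish} and the minimality of $K$, its homology vanishes in degrees below $\rank E+\rank A/E=4$. Hence $Q=0$, a contradiction.
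\end{proof}

Thus $A=\gen\alpha\times F$ and $K=Y^F$ as in \S\ref{as}. Write $F=F_0\times\gen a$ and adopt the notation \eqref{notation}. Then $K=L^r$, the hyperplane $B$ acts on each factor, and $K(a)$ is the diagonal. From now on types are taken with respect to $B$. We have $\Delta(K)=\Delta(L)^r$, and the type of a simplex is the intersection of the types of its $r$ coordinates.

We use three subcomplexes $\Gamma^1\subseteq\Sigma\subseteq\Gamma$ of $\Delta(L)$:
\begin{itemize}
\item $\Gamma=\Gamma_B(L)$;
\item $\Sigma$ is the coset complex of $\bU(\alpha)$ and the groups $L(e)$, $e\in B\setminus\gen\alpha$;
\item $\Gamma^1$ consists of the simplices of noncyclic type.
\end{itemize}
By Lemma~\ref{pres}(b), and by part (a) of the theorem applied to $\bU$, the complex $\Sigma$ is simply connected.

For $e\in B^\#$, an \emph{$e$-relator} is a $2$-chain whose simplices lie in cosets of $L(e)$ and whose boundary lies in $\Gamma^1$. Sorting simplices by type shows that every $2$-chain of $\Gamma$ with boundary in $\Gamma^1$ is a sum of relators on the same simplices.

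Fix two distinct coordinates of $L^r$. For an $e$-relator $z$ and a $1$-chain $x$ of $\Gamma^1$, let $z\times x$ be the cross product with $z$ and $x$ in those coordinates and the vertex $1$ in the others. Any two hyperplanes of $B$ meet nontrivially, so $\partial(z\times x)$ is a cycle of $\Gamma_B(K)$. Let $\tau(z,x)\in Q$ be its class. Then $\tau$ is bilinear, and translating $z$ or $x$ by an element of $L$ translates $\tau(z,x)$ by an element of $K$. Moreover:
\begin{enumerate}
\item[(T1)] $\tau(z,x)=0$ if $z$ lies in $\Gamma^1$ or is the boundary of a chain in cosets of $L(e)$. It is also $0$ if the edges of $x$ lie in cosets of $L(e)$.
\item[(T2)] For relators $z,z'$ we have $\tau(z,\partial z')=\pm\tau(z',\partial z)$, with the two coordinates interchanged. In particular $\tau(z,\,\cdot\,)$ vanishes on boundaries of $\Gamma^1$.
\item[(T3)] $\tau(z,x)=0$ if $z$ and $x$ both lie in $\bU$, or both lie in $\bN$.
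\end{enumerate}
In (T1) the cycle bounds in $\Gamma_B(K)$. Assertion (T2) is $\partial\partial(z\times z')=0$. Assertion (T3) holds because $H_2(\Gamma_A(U^F))=H_2(\Gamma_A(N^F))=0$, by the minimality of $K$.

For $D\in\Hyp(B)$, the group $L(D)$ is a copy of $Y$ or of $C^r$, and Lemma~\ref{UN}(a) gives
\begin{equation}\label{edges}
L(D)=\gen{\bU(D),L(B)}.
\end{equation}

\begin{Claim}\label{c2}
If the relator $z$ lies in $\Sigma$ then $\tau(z,x)=0$ for all $x$.
\end{Claim}

\begin{proof}
By \eqref{edges}, modulo boundaries of $\Gamma^1$, every $x$ is a combination of translates of edges of $\Gamma^1$ that lie in $\bU$ or in $L(B)$. So by (T1) and (T2) it suffices to treat chains $x$ that lie in $\bU$. If $z$ lies in $\bU$ we are done by (T3).

Next let $z$ be an $e$-relator lying in $\bN$. A $1$-cycle of $\Gamma^1$ that lies in $\bU$ bounds in $\Gamma_B(\bU)$, so it is the boundary of a sum of relators lying in $\bU$. By (T2) and the case just treated, $\tau(z,\,\cdot\,)$ vanishes on such cycles. By (T1) and (T3) it also vanishes on the edges of $\Gamma^1$ that lie in cosets of $\bU(e)$ or of $\bU\cap\bN$. These edges connect all the vertices of $\bU$. Indeed $\bU=\gen{\bU(e),\bU\cap\bN}$ by Lemma~\ref{UN}(c), and each of these two subgroups is generated by its intersections with the groups $L(D)$, $D\in\Hyp(B)$. Hence $\tau(z,x)=0$ for every $x$ in $\bU$, and so for every $x$.

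Finally let $z$ be any $e$-relator in $\Sigma$. If $e\in\gen\alpha$ then $z$ is a sum of a chain of $\Gamma^1$ and translates of relators in $\bU$. Suppose $e\notin\gen\alpha$. By Lemma~\ref{pres}(a), the fundamental group of $\Gamma_{B/\gen e}(L(e))$ is normally generated by the corresponding groups for $\bU(e)$ and $\bN(e)$. So, modulo the chains described in (T1), $z$ is a combination of translates of relators in $\bU$ and in $\bN$.
\end{proof}

\begin{Claim}\label{c3}
Let $\Lambda$ be $\Gamma$ or $\Sigma$, and set $\Lambda_K=\Lambda^r\cap\Gamma_B(K)$. Then $H_2(\Lambda^r,\Lambda_K)=0$. The image of the boundary map $H_3(\Lambda^r,\Lambda_K)\to Q$ is spanned by translates of classes $\tau(z,x)$ with $z$ in $\Lambda$.
\end{Claim}

\begin{proof}
Filter the relative chains by the types $(E_1,\dots,E_r)$ of the coordinates. Each $E_i$ is nontrivial and $\bigcap E_i=1$, so the coranks of the $E_i$ in $B$ add up to at least $3$. By the Eilenberg--Zilber Theorem, the corresponding part of the filtration is equivalent to a tensor product of $r$ complexes. The $i$th is a sum of copies of the chain complex of $(\Delta(J),\Gamma_{B/E_i}(J))$, where $J$ is $L(E_i)$ or $\bU(\alpha)$. By \eqref{vanish}, its homology vanishes below the corank of $E_i$.

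Hence $H_2=0$, and $H_3$ is spanned by cross products for which the coranks add up to exactly $3$. Up to translation these are the chains $z\times x$ and the products of three $1$-chains of $\Gamma^1$. By \eqref{edges} the latter may be taken to lie in $\bU^r=U^F$, and then their boundaries vanish in $Q$.
\end{proof}

Set $\Sigma_0=\Sigma\cap\Delta(\bC)$. This is the coset complex in $\bC$ of $(C\cap U)^{F_0}$ and the groups $\bC(d)$, $d\in F_0^\#$. It is connected.

\begin{Claim}\label{c4}
The coinvariants of $\bC$ on $H_1(\Sigma_0)$ vanish.
\end{Claim}

\begin{proof}
Let $\ov\Sigma_0=\Sigma_0/\bC$. The coinvariants are $H_2(\ov\Delta(\bC),\ov\Sigma_0)$. So we must show that $\ov\Sigma_0\to\ov\Delta(\bC)$ is injective on $H_1$ and surjective on $H_2$. Here and below, Coprime Action applies to the homology of $r'$-groups in positive degrees, since this homology is zero if $p=r$.

The colimit of the groups $H_1(\bC(E))$, $1\ne E\le F_0$, maps onto $H_1(\ov\Sigma_0)$. It maps isomorphically to $H_1(\bC)=H_1(C)^{F_0}$ by Coprime Action(d). This gives injectivity.

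By the K\"unneth formula, $H_2(\bC)$ is the sum of $H_2(C)^{F_0}$ and terms $H_1(C)\otimes H_1(C)$. The latter come from $(C\cap U)^{F_0}$, because $C\cap U$ normally generates $C$. Modulo these terms, $H_2(\bC(d))$ maps onto the fixed points of $d$ in $H_2(C)^{F_0}$. Coprime Action(b) gives surjectivity.
\end{proof}

\begin{Claim}\label{c5}
$K$ acts trivially on $Q$.
\end{Claim}

\begin{proof}
Note that $K(\alpha)=\bC^r$. Set
\[
W=\Sigma^r\cup\Delta(\bC^r),\qquad W_K=\Sigma_K\cup\Delta(\bC^r)\subseteq\Gamma_B(K).
\]
By excision $H_*(W,W_K)=H_*(\Sigma^r,\Sigma_K)$. So Claims~\ref{c2} and \ref{c3} show that $H_2(W_K)\to H_2(W)$ is onto and that its kernel vanishes in $Q$. We obtain a $\bC^r$-equivariant map $\mu:H_2(W)\to Q$. For the same reason, the composite of $\mu$ with $H_2(\Sigma^r)\to H_2(W)$ is $K$-equivariant.

Let $\mathcal Z=H_2(\Sigma\cup\Delta(\bC))=H_2(\Sigma,\Sigma_0)$. Since $\Sigma$ is simply connected and $\Sigma_0$ is connected, the K\"unneth formula and the Five Lemma show that the projections induce an isomorphism
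\[
H_2(W)=H_2(\Sigma^r,\Sigma_0^r)\cong\mathcal Z^r .
\]
Write $\mu_i:\mathcal Z\to Q$ for the components of $\mu$. Thus $\mu_i(Z)$ is the class of the cycle $Z$ placed in the $i$th coordinate.

The diagonal map sends $\Sigma\cup\Delta(\bC)$ into $W_K$, and also into the contractible subcomplex $\Delta(K(a))$ of $\Gamma_A(K)$. Therefore
\begin{equation}\label{diag}
\mu_1(Z)+\dots+\mu_r(Z)=0\qquad(Z\in\mathcal Z).
\end{equation}
The $i$th factor of $\bC^r$ fixes $\mu_j(Z)$ for $j\ne i$, so by \eqref{diag} it also fixes $\mu_i(Z)$. Thus $\mu_i$ factors through the coinvariants of $\bC$ on $\mathcal Z$. The sequence $H_2(\Sigma)\to\mathcal Z\to H_1(\Sigma_0)\to0$ is exact, so Claim~\ref{c4} gives $\mu_i(\mathcal Z)=\mu_i(H_2(\Sigma))$. On $H_2(\Sigma^r)=H_2(\Sigma)^r$ the map $\mu$ is $K$-equivariant. The same use of \eqref{diag} now shows that $K$ acts trivially on $\mu_i(\mathcal Z)$.

It remains to show that the $\mu_i(\mathcal Z)$ generate the $K$-module $Q$. By Lemma~\ref{onto}, $H_2(\Gamma_B(K))$ maps onto $Q$. Consider the exact sequence
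\[
H_3(\Gamma^r,\Gamma_B(K))\to H_2(\Gamma_B(K))\to H_2(\Gamma^r)=H_2(\Gamma)^r .
\]
The last map is split by the coordinate inclusions. So by Claim~\ref{c3}, $Q$ is generated by the classes $\tau(z,x)$ together with the $2$-cycles of $\Gamma$ placed in a single coordinate.

Every relator is a sum of relators in $\Sigma$ and translates of relators in $\Delta(\bC)$. For a relator $z$ in $\Delta(\bC)$, choose a $2$-chain $y$ of $\Sigma$ with $\partial y=\partial z$. Then $Z=z-y$ represents an element of $\mathcal Z$. It follows that every $2$-cycle of $\Gamma$ is a sum of translates of cycles of $\Sigma\cup\Delta(\bC)$. Also, by Claim~\ref{c2}, $\tau(z,x)$ is the class of $\partial(Z\times x)=Z\times\partial x$. This is a combination of translates of some $\mu_i(Z)$.
\end{proof}

\begin{proof}[Proof of the Connectivity Theorem (b)]
Let $\ov\Gamma=\Gamma_F(K)/K$. By Claim~\ref{c5} and Lemma~\ref{onto}, $Q$ is a quotient of the coinvariants of $K$ on $H_2(\Gamma_F(K))$. Since $\Gamma_F(K)$ is simply connected, these coinvariants are $H_3(\ov\Delta(K),\ov\Gamma)$.

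Now $\ov\Gamma$ is the homotopy colimit of the spaces $\ov\Delta(K(E))$ over the contractible poset of subgroups $1\ne E\le F$. Each $K(E)=Y^{F/E}$ is perfect. So for $j=2,3$, the group $H_j(K(E))$ is the group of fixed points of $E$ on $H_j(K)=H_j(Y)^F$. Moreover $H_2(\ov\Gamma)$ is the colimit of the $H_2(K(E))$. By Coprime Action(b),(d), the map $\ov\Gamma\to\ov\Delta(K)$ is surjective on $H_3$ and bijective on $H_2$. Hence $H_3(\ov\Delta(K),\ov\Gamma)=0$, and so $Q=0$. This contradiction proves the theorem.
\end{proof}

\section{Subamalgams}\label{sub}

Until the end of the proof of Theorem~\ref{final} we assume:

\begin{Hypothesis}\label{hyp4}
$A$ is an elementary abelian $r$-group of rank $4$, and $\theta$ is an $A$-signalizer amalgam of $K$-groups.
\end{Hypothesis}

For $1\ne E\le A$ let $\theta(E)$ be the group of fixed points of $E$. Any two hyperplanes of $A$ meet in a noncyclic subgroup.

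A \emph{subamalgam} is an $A$-invariant subset $\psi$ that meets each $\theta(a)$ in a subgroup $\psi(a)$. It is \emph{normal} if $\psi(a)\unlhd\theta(a)$ for all $a$. In that case, by Coprime Action(a), the groups $\theta(a)/\psi(a)$ form a signalizer amalgam $\theta/\psi$.

Suppose $\theta$ has a completion $H$. The Signalizer Functor Theorem shows that $H$ is a $K$-group, and that the subamalgams of $\theta$ correspond bijectively to the $A$-invariant subgroups of $H$.

\begin{Lemma}\label{extend}
Suppose that for each noncyclic $D\le A$ we are given an $A$-invariant subgroup $\psi(D)\le\theta(D)$, and that $\psi(D)\cap\theta(D')=\psi(D')$ whenever $D\le D'$. Then these groups belong to a unique subamalgam $\psi$. If $\psi(D)\unlhd\theta(D)$ for all such $D$ then $\psi$ is normal.
\end{Lemma}

\begin{proof}
The groups $\psi(D)$ with $a\in D$ form an $A/\gen a$-signalizer functor on $\theta(a)$. Let $\psi(a)$ be its completion. If $a\in B\in\Hyp(A)$ then $\psi(a)$ is generated by the $\psi(D)$ with $a\in D\le B$. So under the last hypothesis $\theta(B)$ normalizes $\psi(a)$, and these groups $\theta(B)$ generate $\theta(a)$.
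\end{proof}

\begin{Lemma}\label{normalizer}
For each subamalgam $\psi$ there is a subamalgam $N_\theta(\psi)$ whose value at a noncyclic $D$ is the set of elements of $\theta(D)$ that normalize $\psi(d)$ for all $d\in D^\#$. If $N_\theta(\psi)=\theta$ then $\psi$ is normal.
\end{Lemma}

\begin{proof}
Let $D\le D'$, and suppose $x\in\theta(D')$ normalizes $\psi(d)$ for all $d\in D^\#$. For $1\ne d'\in D'$, the group $\psi(d')$ is generated by the $C_{\psi(d)}(d')$, so $x$ normalizes it. Thus Lemma~\ref{extend} applies. The last assertion follows from Coprime Action(b).
\end{proof}

\begin{Lemma}\label{radical}
Let $\rho$ assign a characteristic subgroup $\rho(H)$ to each of the groups $H=\theta(E)$. Assume:
\begin{enumerate}
\item[(R1)] $\rho(H)\cap H(d)\le\rho(H(d))$ for all $d\in A^\#$;
\item[(R2)] if $D\le A$ is noncyclic and $x\in\rho(H(d))$ for all $d\in D^\#$, then $x\in\rho(H)$.
\end{enumerate}
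Then there is a normal subamalgam $\rho\theta$ with $\rho\theta(D)=\bigcap_{d\in D^\#}\rho(\theta(d))$ for all noncyclic $D$. If $\rho\theta=\theta$ then $\rho(\theta(E))=\theta(E)$ for all $E\ne1$.
\end{Lemma}

\begin{proof}
Let $D\le D'$, $x\in\rho\theta(D)\cap\theta(D')$ and $1\ne d'\in D'$. By (R1), $x\in\rho(\theta(\gen{d,d'}))$ for all $d\in D^\#$. So $x\in\rho(\theta(d'))$ by (R2), and Lemma~\ref{extend} applies. If $\rho\theta=\theta$ then $\rho(\theta(a))$ contains $\theta(B)$ whenever $a\in B\in\Hyp(A)$, so it equals $\theta(a)$. Now use (R1).
\end{proof}

\begin{Theorem}[The Extension Theorem]\label{ext}
Let $\psi$ be a normal subamalgam of $\theta$. If $\psi$ and $\theta/\psi$ are complete then so is $\theta$.
\end{Theorem}

\begin{proof}
Let $M$ and $J$ be completions of $\psi$ and $\theta/\psi$. We first make each $\theta(a)$ act on $M$.

Let $D\le A$ be noncyclic and $x\in\theta(D)$. At most one automorphism of $M$ agrees with conjugation by $x$ on $M(d)$ for all $d\in D^\#$. If $\rank D\ge3$ then one exists, because $M$ is presented by these subgroups. It follows that one exists for every noncyclic $D$, since $\theta(D)$ is generated by the $\theta(B)$ with $D\le B\in\Hyp(A)$ when $D\ne A$. By uniqueness we obtain compatible $A$-equivariant actions of the groups $\theta(D)$ on $M$.

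Since $A/\gen a$ has rank $3$, the group $\theta(a)$ is presented by the $\theta(D)$ with $a\in D$. So it too acts on $M$. Checking on generators, we see that $\theta(a)$ acts on $M(a)$ by conjugation and that $M(a)$ acts on $M$ by conjugation.

For $1\ne E\le A$ we may therefore form
\[
G_E=(M\rtimes\theta(E))/\{(m^{-1},m)\mid m\in M(E)\}.
\]
This is an extension of $J(E)$ by $M$ that contains $\theta(E)$. If $E\le E'$ then $G_{E'}$ is the preimage of $J(E')$ in $G_E$. Glue the classifying spaces $\ov\Delta(G_E)$ along these inclusions to form a simplicial set $X$. It maps onto
\[
\bigcup_{E\ne1}\ov\Delta(J(E))=\Gamma_A(J)/J ,
\]
and the preimage of $\ov\Delta(J(E))$ is $\ov\Delta(G_E)$. Hence this map is a Kan fibration with fibre $\ov\Delta(M)$. By the Connectivity Theorem, the base has $\pi_1=J$ and $\pi_2=0$. So the homotopy exact sequence shows that $G=\pi_1(X)$ is an extension of $J$ by $M$.

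Thus $G$ is a finite $r'$-group on which $A$ acts, and every $G_E$ embeds in $G$. In particular $\theta(a)\le G(a)$. Both groups have order $|M(a)||J(a)|$, so they are equal.
\end{proof}

\section{The minimal counterexample}\label{min}

Suppose now that $\theta$ is not complete, and that the set $\theta$ is as small as possible subject to this. Every proper subamalgam is then complete. We identify it with its completion and call it a \emph{$\theta$-subgroup}. For example, each $\theta(a)$ is a $\theta$-subgroup. By the Extension Theorem,
\begin{equation}\label{simple}
\text{the only normal subamalgams of $\theta$ are $1$ and $\theta$.}
\end{equation}
Note that $\theta(A)$ acts on $\theta$ by conjugation and permutes the $\theta$-subgroups.

\begin{Lemma}\label{sylow}
For each prime $p$ there is a $\theta$-subgroup $P$ such that $P$ is a $p$-group and $P(a)$ is a Sylow $p$-subgroup of $\theta(a)$ for all $a\in A^\#$.
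\end{Lemma}

\begin{proof}
Consider the maximal members of the set of $\theta$-subgroups that are $p$-groups. An $A$-invariant Sylow $p$-subgroup of $\theta(a)$ lies in one of them. So it suffices to show that they are all conjugate under $\theta(A)$.

If not, choose nonconjugate $P_1,P_2$ with $R=P_1\cap P_2$ as large as possible. If $R\ne1$ then $H=N_\theta(R)$ is a $\theta$-subgroup by \eqref{simple}, and we put $R_i=N_{P_i}(R)$. If $R=1$, choose hyperplanes $B_i$ with $P_i(B_i)\ne1$ and choose $1\ne a\in B_1\cap B_2$. In this case put $H=\theta(a)$ and $R_i=P_i(a)$.

In both cases $R<R_i\le H$. By Coprime Action(c) in $H$, there is $c\in\theta(A)$ such that $R_1$ and $R_2^c$ lie in a common maximal member $P_3$. By the choice of $R$, the group $P_3$ is conjugate to both $P_1$ and $P_2^c$. This is a contradiction.
\end{proof}

\begin{Lemma}\label{nonsolvable}
Some $\theta(a)$ is nonsolvable.
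\end{Lemma}

\begin{proof}
Assume not. We show first that $O_\pi$ satisfies (R1) and (R2) for any set $\pi$ of primes. Condition (R1) is clear. For (R2) we may factor out $O_\pi(H)$, so that the Fitting subgroup of $H$ is a $\pi'$-group. The $\pi$-element $x$ centralizes the fixed points of each $d\in D^\#$ on the Fitting subgroup. So it centralizes the Fitting subgroup, and $x=1$.

Let $p$ divide some $|\theta(a)|$. Then $O_{p'}\theta=1$ by \eqref{simple}. Take $P$ as in Lemma~\ref{sylow}, and choose $B\in\Hyp(A)$ and $1\ne x\in Z(P)\cap\theta(B)$. For every $b\in B^\#$, the element $x$ is central in a Sylow $p$-subgroup of $\theta(b)$, and so $x\in O_{p',p}(\theta(b))$.

Fix $b\in B^\#$. Let $b\in B'\in\Hyp(A)$, let $y\in O_{p'}(\theta(b))\cap\theta(B')$, and set $D=B\cap B'$. Then $[x,y]$ lies in $O_{p'}(\theta(b))$, so it is a $p'$-element. It also lies in $O_{p',p}(\theta(d))$ for all $d\in D^\#$. Hence $[x,y]\in O_{p'}\theta(D)=1$.

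Such elements $y$ generate $O_{p'}(\theta(b))$. So $x$ centralizes this group, and therefore $x\in O_p(\theta(b))$. As $b$ was arbitrary, $O_p\theta\ne1$. By \eqref{simple}, every $\theta(a)$ is a $p$-group. But then $\theta=P$ is complete, a contradiction.
\end{proof}

\section{The nonsolvable case}\label{ns}

We continue with the minimal counterexample. Let $S$ be a nonabelian composition factor of the groups $\theta(a)$ of largest order. Call a group \emph{$S$-free} if $S$ is not one of its composition factors. An \emph{$S$-factor} is a chief factor that is a direct product of copies of $S$.

\begin{Lemma}\label{top}
For each $E\ne1$, the quotient of $\theta(E)$ by its largest normal $S$-free subgroup is a direct product of copies of $S$. This quotient is nontrivial for some hyperplane $E=F$.
\end{Lemma}

\begin{proof}
For $H=\theta(E)$, let $\rho_1(H)$ consist of the elements that normalize every simple factor of every $S$-factor of $H$. Let $\rho_2(H)$ consist of the elements that induce an inner automorphism on every $S$-factor. We check (R1) and (R2) for both.

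Take a chief series of $HA$ through $H$ and intersect it with $H(d)$. A factor $M\le$-below $H$ in this series is either $S$-free or a product of copies of $S$. In the first case $M(d)$ is $S$-free, by the choice of $S$. In the second, $M(d)=M_1\times M_2$, as follows. The group $M_1$ has one simple factor $T_d\cong S$ for each $\gen d$-orbit of simple factors $T$ of $M$ that $d$ moves or centralizes; it is the diagonal of that orbit. The group $M_2$ is a product of proper subgroups of the remaining simple factors, so it is $S$-free. Thus $\rho_i(H(d))$ is determined by the action on the groups $M_1$, and (R1) follows.

For (R2), let $T$ be a simple factor of $M$. By Theorem~\ref{known}, some $d\in D^\#$ moves or centralizes $T$. Then $x$ normalizes $T_d$, so it permutes the $\gen d$-conjugates of $T$. Being an $r'$-element that commutes with $d$, it normalizes $T$. The projection $T_d\to T$ commutes with $x$, so if $x$ is inner on $T_d$ then it is inner on $T$. This proves (R2).

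Let $p$ divide $|S|$ and take $P$ as in Lemma~\ref{sylow}. Choose $B\in\Hyp(A)$ and $1\ne x\in Z(P)\cap\theta(B)$. For $b\in B^\#$, the group $P(b)$ meets every simple factor of every $S$-factor of $\theta(b)$ nontrivially. Hence $x\in\rho_1\theta(B)$, and so $\rho_1\theta=\theta$ by \eqref{simple}. Thus every $S$-factor of every $\theta(E)$ is simple.

Let $T$ be an $S$-factor of some $\theta(a)$, taken in a refinement of a chief series of $\theta(a)A$. By Theorem~\ref{known}, $|N_A(T):C_A(T)|\le r$. So there is a hyperplane $F$ containing $a$ with $N_F(T)=C_F(T)$. Then $S$ is a composition factor of $\theta(F)$. Since $\operatorname{Out}(S)$ is solvable, the last term of the derived series of $\theta(F)$ is a nontrivial subgroup of $\rho_2\theta(F)$. Hence $\rho_2\theta=\theta$.

So $\theta(E)$ induces only inner automorphisms on its $S$-factors. The intersection of their centralizers is $S$-free. The quotient by it is a subdirect product of copies of $S$, hence a direct product.
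\end{proof}

Fix such a hyperplane $F$ and an epimorphism $\varphi:\theta(F)\to S$. For $1\ne E\le F$, let $\Omega(E)$ be the set of homomorphisms $\theta(E)\to S$ that extend $\varphi$.

Let $M$ be the quotient of $\theta(E)$ given by Lemma~\ref{top}. An epimorphism $\theta(E)\to S$ is the projection to a simple factor of $M$ followed by an isomorphism. The group $M(F)$ is a direct product with one factor for each $F$-orbit of simple factors of $M$. The map $\varphi$ factors through exactly one of these, which is therefore a full diagonal copy of $S$. Let $\mathcal O_E$ be the corresponding orbit. It follows that:
\begin{itemize}
\item $\Omega(E)$ is in bijection with $\mathcal O_E$, and $\theta(E)\to S^{\Omega(E)}$ is onto;
\item for $E\le E'\le F$, restriction maps $\Omega(E)$ onto $\Omega(E')$, and its fibres are the $E'$-orbits.
\end{itemize}
We need a compatible choice of one element from each $\Omega(E)$. To find it we use a group $\theta(\alpha)$ with $\alpha\notin F$.

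\begin{Lemma}\label{alpha}
There exist $\alpha\in A\setminus F$ and a nonnilpotent subgroup $J\le S$ such that, for all $1\ne E\le F$, the image of $\theta(\gen{E,\alpha})$ in $S^{\Omega(E)}$ is $J^{\Omega(E)}$.
\end{Lemma}

\begin{proof}
Suppose $A$ does not normalize $\ker\varphi$, and take any $\alpha\notin F$. Then the $r$ conjugates of $\mathcal O_E$ under $\gen\alpha$ are disjoint, and the assertion holds with $J=S$.

Suppose $A$ normalizes $\ker\varphi$. Then $A$ acts on $\mathcal O_E$; let $A_E$ be the stabilizer of a point. We have $E\le A_E$, $A_F=A$, and $A_{E'}=A_EE'$ for $E\le E'$. In the dual group of $A$, let $\Xi$ be the union of the annihilators $A_E^\perp$, $1\ne E\le F$.

If $\chi\in\Xi$ then $\chi\in A_E^\perp$ for every $1\ne E\le F\cap\ker\chi$. Since $F$ has rank $3$, any two members of $\Xi$ therefore lie in a common $A_E^\perp$. So $\Xi$ is a subgroup. Also $\Xi\cap F^\perp=A_F^\perp$ is trivial. Hence some $\alpha\notin F$ lies in every $A_E$.

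Now $\alpha$ acts on $S$ through $\varphi$, and every member of every $\Omega(E)$ is $\alpha$-equivariant. By Coprime Action(a), the assertion holds with $J=C_S(\alpha)$. This group is either $S$ or is nonnilpotent by Lemma~\ref{UN}.
\end{proof}

\begin{Lemma}\label{choice}
There exist $\varphi_E\in\Omega(E)$, for $1\ne E\le F$, such that $\varphi_E$ restricts to $\varphi_{E'}$ whenever $E\le E'$.
\end{Lemma}

\begin{proof}
By Frobenius' normal complement theorem, $J$ has a section $J_1/J_2=V\rtimes Z$ of the following kind: $V\ne0$ is an elementary abelian $\ell$-group for some prime $\ell$, and $Z$ is a cyclic $\ell'$-group with $C_V(Z)=0$.

For $i=1,2$, the preimages of $J_i^{\Omega(E)}$ in $\theta(\gen{E,\alpha})$ form an $F$-signalizer functor on $\theta(\alpha)$. Let $H_i$ be its completion. As in Lemma~\ref{extend}, $H_2\unlhd H_1$. The fixed points of $E$ on $H_1/H_2$ are $(VZ)^{\Omega(E)}$.

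In the same way, $H_1/H_2$ has $F$-invariant subgroups $\hat V$ and $\hat Z$, with $\hat V$ normal, such that
\[
\hat V(E)=V^{\Omega(E)},\qquad \hat Z(E)=Z^{\Omega(E)} .
\]
Any two hyperplanes of $F$ meet nontrivially. So $\hat V$ is an elementary abelian $\ell$-group and $\hat Z$ is an abelian $\ell'$-group.

Extend scalars to $\ov{\mathbb F}_\ell$ and take $0\ne v\in\hat V(F)$. Choose a linear character $\eta$ of $\hat Z$ such that $v$ has a nonzero component in the $\eta$-eigenspace of $\hat V$. Since $v\in\hat V(E)$, the restriction of $\eta$ to $Z^{\Omega(E)}$ occurs in $V^{\Omega(E)}$. It is therefore nontrivial on exactly one coordinate, which we call $\varphi_E$. The inclusion $Z^{\Omega(E')}\le Z^{\Omega(E)}$ is induced by the restriction map $\Omega(E)\to\Omega(E')$. So these choices are compatible.
\end{proof}

\begin{Theorem}\label{final}
Under Hypothesis~\ref{hyp4}, $\theta$ is complete.
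\end{Theorem}

\begin{proof}
Let $\theta$ be a minimal counterexample, as above. For $a\in A^\#$, the group $\theta(a)$ is presented by its subgroups $\theta(\gen{a,f})$, $f\in F^\#$. So the maps $\varphi_{\gen f}$ induce a homomorphism $\theta(a)\to S$. By Coprime Action(b) these homomorphisms agree on intersections. Thus we obtain a nontrivial homomorphism $\Phi:\theta\to S$.

The map $x\mapsto(\Phi(x^a))_{a\in A}$ is an $A$-equivariant homomorphism from $\theta$ to the finite group $S^A$. Its kernel is a proper normal subamalgam, so it is trivial by \eqref{simple}. Hence $\theta$ is a signalizer functor on $S^A$. The Signalizer Functor Theorem shows that $\theta$ is complete, a contradiction.
\end{proof}

\begin{proof}[Proof of the first part of the Signalizer Amalgam Theorem]
Let $A$ be abelian of rank at least $4$, and choose an elementary abelian subgroup $A_0$ of rank $4$. By Theorem~\ref{final}, the groups $\theta(b)$, $b\in A_0^\#$, have a completion $K$ with respect to $A_0$. By the Signalizer Functor Theorem, each composition factor of $K$ is a composition factor of some $\theta(b)$. So $K$ is a $K$-group of order coprime to $|A|$.

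By the Connectivity Theorem, $K$ is the universal completion of these groups $\theta(b)$. Hence $A$ acts on $K$. Let $a\in A^\#$. Again by the Connectivity Theorem, both $\theta(a)$ and $K(a)$ are presented by the groups $\theta(a)\cap\theta(b)$, $b\in A_0^\#$. This gives $A$-isomorphisms $\theta(a)\to K(a)$, and they agree on intersections by Coprime Action(b). So $K$ is a completion of $\theta$.

Finally, a homomorphism from $\theta$ to a group is determined by its restrictions to the $\theta(b)$, $b\in A_0^\#$. So $K$ is the universal completion of $\theta$. The same argument applies to any completion.
\end{proof}

\section{Rank three}\label{three}

\begin{proof}[Proof of the second part of the Signalizer Amalgam Theorem]
Let $A$ be abelian of rank $3$ and let $p\equiv1\pmod{|A|}$ be a prime. Choose characters $\chi_1,\chi_2,\chi_3:A\to\mathbb F_p^\times$ whose kernels have trivial intersection. Since $A$ has rank $3$, any two characters of $A$ are trivial on a common element of $A^\#$.

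Let $V=\mathbb F_p^3$, and let $A$ act on the standard basis $v_1,v_2,v_3$ by the characters $\chi_1\chi_2\chi_3$, $\chi_2\chi_3$ and $\chi_3$. Let $x=1+e_{12}$ and $y=1+e_{23}$ be elementary matrices. Then $A$ acts on $X=\gen x$ and $Y=\gen y$ by $\chi_1$ and $\chi_2$ respectively.

If $a\in A^\#$ centralizes both $X$ and $Y$ then $\chi_3(a)\ne1$, so $V(a)=0$. Hence for every $a\in A^\#$ we may form the $p$-group
\[
\theta(a)=V(a)\rtimes(X(a)\times Y(a)).
\]
As a set, this is the set of fixed points of $a$ on $V\times X\times Y$. These groups form an $A$-signalizer amalgam $\theta$.

Consider a homomorphism from $\theta$ to any group. Any two of $v_1,v_2,v_3,x,y$ lie in a common $\theta(a)$. So the images of the $v_i$ generate an image of $V$, on which the images of $x$ and $y$ act as the given matrices. Moreover the images of $x$ and $y$ commute. Since
\[
xy\,v_3-yx\,v_3=v_1,
\]
the image of $v_1$ is trivial. Thus $\theta$ embeds in no group.
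\end{proof}

\end{document}
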